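# Theory of Melting in Gold/DNA Nanocomposites Whose Links Break and Re-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a DNA-linked nanoparticle aggregate melts when its bonds continually break and re-form, and detached fragments are lost to the solution. We treat this problem rigorously in the mean-field limit of the percolation model of Park and Stroud. At any temperature the aggregate disappears at a finite time $t_c$. For every positive rate of re-formation, the fraction of particles remaining in it is of exact order $(t_c-t)/\sqrt{\ln[1/(t_c-t)]}$. The transition therefore does not obey the linear law of bond percolation. Under slow heating the melting curve tends to a step, which lies below the percolation temperature and moves up with particle size.

---

Gold nanoparticles coated with DNA assemble into aggregates that dissolve on heating, with a color change that can be used to detect DNA sequences [1]. The dissolution is far more abrupt than that of a single duplex, and its temperature rises with particle size [1,2]. Park and Stroud [3] explained both facts by identifying melting with bond percolation. They held the bonds fixed at each temperature, and left open whether the universality class survives when bonds break and re-form. Later work has simulated the restructuring of aggregates [4], described dissolution as an equilibrium phase separation [5], and made the binding free energies quantitative [6]. To our knowledge, the critical behavior of an aggregate that comes apart while its bonds turn over has not been found.

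Turnover alone does not change this behavior. If fragments stay in place and can rejoin, one has dynamical percolation [7], which is ordinary percolation at each instant. In a dilute suspension, however, a fragment drifts away, so the aggregate depends on its whole history. Other history-dependent percolation models show new exponents in simulations [8], and mean-field models that freeze or destroy *large* clusters have been solved [9]. Here it is the finite clusters that are removed.

In this Letter we answer the question of Ref. [3] in the mean-field limit. We prove that (i) the aggregate has a finite lifetime at every temperature; (ii) any positive rate of re-formation changes the critical law, by an inverse square root of a logarithm; and (iii) slow heating gives a step-like melting curve, located far from the percolation threshold.

We begin with the model. In Ref. [3] a particle carries $N_s$ strands, each hybridized with probability $p(T)$. It is bonded to each of its $z$ neighbors with probability $p_{\rm eff}=1-(1-p)^{N_s/z}$. We let each bond break at unit rate, which sets the unit of time, and re-form at the rate that makes $p_{\rm eff}$ its equilibrium probability. On a Bethe lattice with $z\to\infty$, a particle then forms bonds, always with new partners, at the total rate
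$$\lambda=\lim_{z\to\infty} zp_{\rm eff}=-N_s\ln[1-p(T)]\simeq N_sp(T). \tag{1}$$
The percolation criterion of Ref. [3] becomes $\lambda=1$.

We take this limit as our definition. It is a random rooted tree in which each site is joined to its children by a Poisson process of bonds. The formation times $a\ge0$ have intensity $c\,\delta(a)+\lambda(a)$, and each bond lasts an independent exponential time of mean one. Here $c>1$ is the initial mean number of bonds per site. The temperature program $\lambda(t)$ may be any continuous, positive, bounded function.

A cluster of a set of sites at time $t$ is a connected component of that set under the bonds present at $t$. Call a family of sets $B_t$ admissible if it decreases with $t$ and all clusters of $B_t$ are infinite at every $t$. The aggregate $A_t$ is the largest admissible family [10]. Thus a particle stays as long as it is connected to infinity through particles that have stayed. Let $\theta(t)$ be the probability that the root is in $A_t$, and let $t_c=\sup\{t:\theta(t)>0\}$.

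We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $c$ and the function $\lambda$, and $f\asymp g$ if the converse also holds. Our main result is that $0<t_c<\infty$ and
$$\theta(t)\asymp\frac{t_c-t}{\sqrt{1+\ln[t_c/(t_c-t)]}},\qquad 0\le t<t_c . \tag{2}$$
Without re-formation, $\theta$ solves $\theta=1-\exp(-ce^{-t}\theta)$ and vanishes linearly.

For slow heating, take $\lambda(t)=ce^{-\epsilon t}$, $L=\ln(1/\epsilon)$ and $c\ge2L$. We show that for each $0<\eta<1$, as $\epsilon\to0$,
$$\theta\to1\ \text{ when }\lambda=(1+\eta)L,\qquad \theta\to0\ \text{ when }\lambda=(1-\eta)L. \tag{3}$$

To derive Eq. (2), we use the device of *pinning* a site. A pinned site is never removed, and a finite cluster containing it counts as admissible. Pinning can only enlarge the aggregate, and it makes the branches at that site independent. Pin the root, let $U$ be the set of times at which its cluster is infinite, and put $m(s)=P(s\in U)$.

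Consider a path $v_0,\dots,v_k$ whose bonds are all present at time $s$. Call it *intact* if all its sites are in $A_s$. Delete the bonds of the path, and define $V_i$ like $U$ for the side tree that remains attached to $v_i$. If no site off the path is pinned, then
$$\begin{gathered}\text{the path is intact if and only if, at every time }s'\le s,\text{ each of its}\\ \text{connected pieces contains a pinned site or a site with }s'\in V_i.\end{gathered}\tag{4}$$
Indeed, if the path is intact, the part of the aggregate in each side tree is admissible up to time $s$ for the problem with $v_i$ pinned. This gives the condition. Conversely, the condition makes the union of the path and the pinned aggregates of its side trees admissible up to time $s$.

Rule (4) with $k=0$ gives $\theta(s)=P([0,s]\subset U)$. With $k=1$ it shows that $s\in U$ exactly when some child $u$ is *supporting*. This means that its bond is present at $s$, and that its own set $U_u$ contains both $s$ and $[0,a)$, where $a$ is the formation time of the bond. The number $\nu$ of supporting children is Poisson with mean $M=-\ln(1-m)$. Adding children can only enlarge $U$.

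We first bound the rate at which support is lost. Successive supporting children form a backbone at time $s$. If an infinite backbone path keeps its bonds until $s+h$, then $[s,s+h]\subset U$. Let $E_j$ be the event that $s\in U$ but every backbone path of length $j$ from the root loses a bond by $s+h$. Put $\rho=e^{-h}$, $q_0=0$ and $q_{j+1}=E[(1-\rho+\rho q_j)^\nu\mid\nu\ge1]$. For every nonnegative increasing function $\phi$ of $U\cap[0,s]$,
$$E[\phi;E_j]\le q_j\,E[\phi;s\in U]. \tag{5}$$
This follows by induction on $j$. Condition on $\nu$ and apply the hypothesis to the supporting children one at a time. This is allowed because $\phi\,\mathbf 1\{[0,a)\subset U_u\}$ is increasing in $U_u$. The resulting factor $(1-\rho+\rho q_j)^\nu$ decreases with $\nu$, while $E[\phi\mid\nu]$ increases. Chebyshev's association inequality completes the step.

Let $q=\lim q_j$. Then $m'=m(1-q)$ is the largest root of $m'=1-\exp(-\rho Mm'/m)$. The function $\sigma(y)=\ln[-y^{-1}\ln(1-y)]$ has $\sigma(0)=0$, and its defining power series shows that $\sigma'\ge1/2$. Either $\sigma(m')=\sigma(m)-h$, or $m'=0$ and $\sigma(m)\le h$. In both cases $mq=m-m'\le2h$. Taking $\phi=1$ and $\phi=\mathbf 1\{[0,s]\subset U\}$ gives
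$$P(s\in U,\ [s,s+h]\not\subset U)\le2h,\qquad \theta(s+h)\ge\theta(s)\left[1-\frac{2h}{m(s)}\right]. \tag{6}$$
Since $\theta(0)>0$, it follows that $t_c>0$. It also follows that $m(s)\le2(t_c-s)$ for $s<t_c$.

Our main tools are three path weights. Let $K_k(s)$, $H_k(s)$ and $F_k(s)$ be the expected numbers of intact paths of length $k$ from the root, with no end, one end and both ends pinned, respectively. By the Mecke formula [11], they can be computed by integrating over the $k$ bonds and taking $V_0,\dots,V_k$ to be independent copies of $U$. In particular, it does not matter which end is pinned in $H_k$. We have $K_0=\theta$, $H_0=F_0=1$, and
$$K_iH_j\le K_{i+j}\le H_iH_j,\qquad H_iH_j\le H_{i+j}\le F_iH_j,\qquad \theta F_k\le H_k\le F_k. \tag{7}$$
The upper bounds come from pinning $v_i$. The lower bounds hold because, if the first part of a path is intact by itself, its last site acts as a pinned site for the rest.

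An intact unpinned path contains a site with $s\in V_i$. An infinite cluster of the root contains an intact path of length $k$ with $s\in V_k$. Pinning these sites gives, for $s<t_c$,
$$K_k\le m\,(H*H)_k,\qquad \theta\le mH_k,\qquad F_k\ge1, \tag{8}$$
where $*$ denotes convolution in $k$.

Let $\bar H_k$ be the part of $H_k$, with $v_0$ pinned, in which none of $V_1,\dots,V_k$ contains $s$. Then, for $s<t_c$,
$$\bar H_k\le(1-m)^kH_k,\qquad \bar H_k\le1. \tag{9}$$
The first bound holds because conditioning on $s\notin V_i$ simply deletes the supporting children of $v_i$. For the second, count the intact paths from the pinned root for which $s$ lies in $V_k$ but in none of $V_0,\dots,V_{k-1}$. Their expected number is at least $m\bar H_k$. There is at most one such path, since every route from the root to infinity must follow it, and there is none unless $s\in U$. Hence $m\bar H_k\le m$.

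These weights obey exact equations of motion. A path of length $k$ loses a bond at rate $k$. It becomes intact only when its youngest bond forms and joins two intact paths. These two are independent, because that bond has never been present before. By (4), a path with a pinned end can fail in no other way. Therefore, for almost every $s$,
$$\begin{aligned}\dot F_k+kF_k&=\lambda\,(H*H)_{k-1},\\ \dot H_k+kH_k&=\lambda\,(H*K)_{k-1},\\ \dot K_k+kK_k&=\lambda\,(K*K)_{k-1}-D_k.\end{aligned}\tag{10}$$
Here $D_k$ is the rate at which unpinned paths lose their last support.

For such a loss to occur during $[s,s+h]$, every $V_i$ that contains $s$ must be interrupted. By (6), the case of two or more such sets contributes $O(h^2)$. If there is only one, we pin its site. Thus the loss does have a bounded rate, and
$$0\le D_k\le2(\bar H*\bar H)_k\le2(k+1). \tag{11}$$

We can now prove that $t_c$ is finite. The mean number of bonds per site never exceeds $d_*=\max(c,\sup\lambda)$. The root is sooner or later left without bonds, so $\theta(s)\to0$. The path counts have bounded second moments, so $K_k(s)\to0$ for each $k$. Also $K_k\le d_*^k$.

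Choose $h$ with $d_*e^{-h}\le1/2$, and put $y(t)=\sum_kK_k(t)e^{-k(s+h-t)}$. For large $s$ we have $y(s)<1/d_*$. By (10), the partial sums of $y$ obey $\dot y\le d_*e^{-(s+h-t)}y^2$. Hence $y(s+h)=\sum_kK_k(s+h)$ is finite. Since $K_k\ge\theta$ for all $k$, we get $\theta(s+h)=0$. This proves (i).

From now on $s<t_c$, and we write
$$x=t_c-s,\qquad n=1+\ln(t_c/x).$$
By (7) and Fekete's lemma, $\Lambda=\lim H_k^{1/k}$ exists and $H_k\le\Lambda^k$. We relate $\Lambda$ to survival by the second-moment method [12].

Retain each bond of the root's cluster with probability $\rho$. For $0<\xi\le1$, let $Z_j$ be the sum of $\xi^{\rm depth}$ over the sites of depth at most $j$ that remain connected to the root. Pinning the last common ancestor of each pair of sites gives
$$EZ_j^2\le\Big[\sum_kY_k(\rho\xi^2)^k\Big]\Big[\sum_{k\le j}H_k(\rho\xi)^k\Big]^2, \tag{12}$$
where $Y=H$ for a free root and $Y=F$ for a pinned one.

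Suppose $\rho=e^{-h}$ and $\rho\Lambda>1$. Choose $\xi$ with $\rho\xi^2\Lambda<1<\rho\xi\Lambda$. For a free root, $EZ_j\ge\theta\sum_{k\le j}H_k(\rho\xi)^k\to\infty$, while $EZ_j^2/(EZ_j)^2$ stays bounded. By the Paley–Zygmund inequality, an infinite path survives the thinning with positive probability. Thus $\theta(s+h)>0$. This argument, and its version with a pinned root and $\rho=1$, give
$$\Lambda\le e^x,\qquad m\ge\Big[4\sum_kF_k\xi^{2k}\Big]^{-1}\quad\text{for }1/\Lambda<\xi\le1. \tag{13}$$

We next pass to generating functions. For $X=F,H,K,D$ and $w\ge0$, define
$$X(w)=\sum_kX_k(s)\,e^{-k(x+w)}.$$
We write $X$ for $X(0)$, and $X(s,w)$ when the time must be shown. All values of $w$ used below are bounded. By (13), $H(w)\le1/(1-e^{-w})$. With $\ell_w=\lambda e^{-x-w}\asymp1$, Eq. (10) becomes
$$\dot F(w)=\ell_wH(w)^2,\qquad \dot H(w)=\ell_wH(w)K(w),\qquad \dot K(w)=\ell_wK(w)^2-D(w). \tag{14}$$
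The last of these is a Riccati equation. By (11), $D(w)\le D\lesssim x^{-2}$.

If $xK(w)$ exceeded a large constant, $K(w)$ would blow up before time $s+x/2$. This is impossible for $w>0$. Letting $w\to0$ gives $K\lesssim1/x$. Then $H\le K/\theta$ and $F\le H/\theta$ are finite, and (14) holds at $w=0$ as well.

If instead $xK<1/(2d_*)$, then $K$ would stay bounded up to $t_c$, and so would $H$ and $F$. But (8) gives $F\ge1/x$. Hence
$$K\asymp1/x. \tag{15}$$

The central quantity is $G=K/H\le1$, the weighted probability that a path stays intact when its end is unpinned. From (14) and (15),
$$\dot G/G=-D/K,\qquad 1/H\asymp Gx. \tag{16}$$
Our aim is to show that $G$ behaves as if $dG/dn\asymp-G^3$, and that $\theta\asymp Gx$.

Take $s<s'<t_c$ and $x'=t_c-s'$. We have $\dot K(w)\ge-D$, and (8) gives $K(s',w)\le2x'H(s',w)^2$. Therefore
$$\ln\frac{G(s)}{G(s')}\gtrsim x'\int_s^{s'}D\,dt\ \ge\ x'\left[K(s,w)-2x'H(s',w)^2\right]. \tag{17}$$

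A first use of (17) gives a crude decay of $G$. By (7), $K-K(w)\le wH^2$. Choose $w=K/(2H^2)\asymp G^2x$, so that $K(s,w)\ge K/2$. Choose $x'=\gamma G^4x$ with $\gamma$ a small constant. Since $H(s',w)\lesssim1/w$, the bracket in (17) is at least $K/4$. Hence $G^{-4}$ increases by at least a fixed amount between $s$ and $s'$.

Iterate this step from $s_0=0$, and put $y_j=G(s_j)^{-4}$. Then $y_j\gtrsim j+1$ and $n(s_{j+1})\le1+(j+1)\ln(y_j/\gamma)\lesssim y_j^2$. Thus
$$G\lesssim n^{-1/8}. \tag{18}$$

We now show that unpinning the *middle* of a long path, unlike unpinning its end, costs only a bounded factor. This plays the role that the triangle condition has in ordinary percolation [13]. Define
$$K[w,w']=\sum_{i,j\ge0}K_{i+j}\,e^{-i(x+w)-j(x+w')},\qquad r(w,w')=\frac{K[w,w']}{H(w)H(w')}\le1,$$
and define $D[w,w']$ in the same way. A new bond lies in one of the two arms, so (10) gives
$$\dot K[w,w']=\{\ell_wK(w)+\ell_{w'}K(w')\}\,K[w,w']-D[w,w'].$$
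Together with (14), this yields
$$\dot r(w,w')=-\frac{D[w,w']}{H(w)H(w')}. \tag{19}$$

Summing a geometric series, we find
$$(1-e^{-w})\,K[0,w]=K-e^{-w}K(w). \tag{20}$$
Hence $K[0,w]\ge[K-K(w)]/w$. By (7), also $K[0,w]\ge HK(w)$. One of $K(w)$ and $K-K(w)$ is at least $K/2$, so $K[0,w]\ge\tfrac12K\min(H,1/w)$.

Every $D[w,w']$ is at most $D^*=D[0,0]=\sum_k(k+1)D_ke^{-kx}$. Use (11), and split this sum at $k+1=R/x$ for any $R\ge1$. This gives
$$D^*\lesssim x^{-3},\qquad D^*\lesssim \frac{R}{x}D+\frac{e^{-R/2}}{x^{3}}.$$
Combining these bounds with (15), (16) and (19),
$$-\frac{d}{ds}\ln r(0,w)\le\frac{2D^*}{KH}+\frac{2wD^*}{K}\lesssim G\left[R\,\frac DK+\frac{e^{-R/2}}{x}\right]+\frac w{x^2}.$$

Take $R=G^{-1/2}$ and integrate from $0$ to $s$. The first term is $-\dot G/\sqrt G$, whose integral is at most 2. The second is integrable by (18), since $ds/x=dn$. The third contributes at most $w/x$. At time zero, (7) gives $r(0,w)\ge G(0)>0$. We conclude that
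$$r(0,w)\gtrsim1\qquad\text{for }0\le w\le x. \tag{21}$$

Several sharp estimates follow from (21). First, together with (20) it gives
$$H(w)\lesssim\frac{K[0,w]}{H}\lesssim\frac Gw,\qquad 0<w\le x. \tag{22}$$
Next, (14) and (20) give the identity
$$\frac d{ds}\frac{H(w)}H=-\ell_0(1-e^{-w})\,r(0,w)\,H(w)^2 .$$
Since $0<H(w)/H\le1$, integration and (21) yield $\int_0^sH(w)^2dt\lesssim1/w$. By (14), $F(w)\lesssim1/w$ for $0<w\le x$.

The bound $H_k\le\Lambda^k$ implies $1-\Lambda e^{-x}\le1/H$, and $1/H=o(x)$ by (16) and (18). So $\Lambda>e^{3x/4}$ near $t_c$. Taking $\xi=e^{-3x/4}$ in (13) gives $m\ge1/[4F(x/2)]\gtrsim x$. Thus
$$m\asymp x. \tag{23}$$
Here and in the rest of the derivation we may assume that $s$ is close to $t_c$, since Eq. (2) is trivial otherwise.

Fix $b\in(0,1]$ such that $m\ge bx$. Then (9), (11) and (22) give
$$D\le2H(bx)^2\lesssim\frac{G^2}{x^2},\qquad D^*\lesssim\frac{H(bx/2)^2}{x}\lesssim\frac{G^2}{x^3}. \tag{24}$$
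By (15) and (16), $d(G^{-2})/ds\lesssim1/x$. This proves $G\gtrsim n^{-1/2}$.

For the opposite inequality we need a lower bound on $K(w)$ when $w\asymp x$. By (14), $d(H^2/K)/ds=\ell_0H^2+H^2D/K^2\ge\dot F$. At time zero, $F=H\le H^2/K$. Hence $F\le H^2/K$ at all times. Summing $H_{i+j}\le F_iH_j$ as in (20) gives $H\le(1+wF)H(w)$. Therefore
$$\frac1{H(w)}\le\frac1H+\frac wG. \tag{25}$$
Insert this in (19) and use (24):
$$-\dot r(w,w)\le\frac{2D^*}{H^2}+\frac{2w^2D^*}{G^2}\le-2\dot r(0,0)+\frac{Cw^2}{x^3}.$$

By (19) and (21), $r(0,0)$ decreases to a limit $r_\infty>0$. Fix a late time $s_1$ at which it is within $r_\infty/8$ of this limit. At that time, $r(w,w)\ge7r_\infty/8$ for all small $w$. Integrating from $s_1$ to $s$ gives
$$r(w,w)\ge\tfrac58r_\infty-Cw^2/x^2 .$$
Choose a constant $\gamma_1\le1/2$ so small that the right side is at least $r_\infty/2$ for $w=2\gamma_1x$. For this $w$, (16) and (25) give $H(w)\gtrsim G/x$, and so $K[w,w]\gtrsim G^2/x^2$. On the other hand,
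$$K[w,w]=\sum_k(k+1)K_ke^{-k(x+w)}\lesssim K(w/2)/w.$$
We obtain
$$K(w_*)\gtrsim G^2/x,\qquad w_*=\gamma_1x. \tag{26}$$

We now use (17) a second time, with $w=w_*$ held at its value at time $s$. The interval from $s$ to $t_c$ has length $x$, and on it $K(w_*)\le H(w_*)\lesssim1/x$. By (14) and (22), $H(s',w_*)\lesssim G(s)/x$, uniformly in $s'$.

Take $x'=\gamma_2x$ with $\gamma_2$ a sufficiently small constant. Then (17) and (26) give $\ln[G(s)/G(s')]\gtrsim G(s)^2$. So $G^{-2}$ increases by at least a fixed amount each time $n$ increases by $\ln(1/\gamma_2)$. With the bound already proved,
$$G\asymp n^{-1/2}. \tag{27}$$

It remains to relate $\theta$ to $G$. Multiply $\theta\le mH_k$ by $e^{-2kx}$ and sum over $k$. By (22) and (23),
$$\theta\lesssim x\,m\,H(x)\lesssim Gx.$$
For the converse, apply (12) to a free root with $\rho=1$, $\xi=e^{-x-w_*}$ and $j\to\infty$. The variable $Z_\infty$ vanishes unless the root is in the aggregate. The Cauchy–Schwarz inequality, with (22) and (26), gives
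$$\theta\ge\frac{(EZ_\infty)^2}{EZ_\infty^2}\ge\frac{K(w_*)^2}{H(w_*)^3}\gtrsim Gx.$$
Hence $\theta\asymp Gx$, and (27) completes the proof of Eq. (2).

The origin of the logarithm can be read from this derivation. A new bond helps only if both of its ends have survived until it forms. This suppresses its effect by a factor $G^2$. Such bonds in turn lower $G$, because they give long paths a past in which their ends could have been cut off. Re-formation is thus a marginal perturbation whose strength decays as $1/n$. The effect on a pinned particle is only a bounded factor, by (23).

We turn to slow heating, Eq. (3). The number of bonds present at a site is Poisson with mean $d(t)$, where $\dot d=\lambda-d$ and $d(0)=c$. For $\lambda=ce^{-\epsilon t}$ this gives $\lambda\le d\le\lambda/(1-\epsilon)$.

Let $t$ be the time at which $\lambda=(1+\eta)L$, and fix $\alpha<1$ with $\alpha(1+\eta)>1$. Keep each child of a site independently with probability $\alpha$. The last bond to a kept child is lost at mean rate $\alpha d\,e^{-\alpha d}$. The probability that the site is ever without such a bond up to time $t$ is therefore at most
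$$e^{-\alpha c}+\int_0^t\alpha d\,e^{-\alpha d}ds\le e^{-\alpha c}+\frac{\epsilon^{\alpha(1+\eta)-1}}{\alpha(1-\epsilon)}.$$
For small $\epsilon$ this is below $1-\alpha$.

Let $S_0$ contain all sites. Let $S_{j+1}$ contain those sites that are bonded, at every time up to $t$, to some child in $S_j$. By induction the root is in $S_j$ with probability at least $\alpha$. Each site has finitely many children up to time $t$, so $\bigcap_jS_j$ is admissible on $[0,t]$. Thus $\theta(t)\ge\alpha$, and $\alpha$ can be taken arbitrarily close to 1.

For the second half of (3), note that $\lambda$ needs a time of at least $\eta/(2\epsilon)$ to fall from $(1-\eta/2)L$ to $(1-\eta)L$. This interval contains $J=\lfloor\eta/(6\epsilon L)\rfloor$ windows of length $3L$. With probability at least $\epsilon^{1-\eta/2}$, independently for different windows, no bond formed at the root during a window is present at its end. The expected number of older bonds present at the end of a window is at most $2L\epsilon^3$. A root without bonds is removed, so
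$$\theta\le\exp(-J\epsilon^{1-\eta/2})+2JL\epsilon^3\to0.$$
This proves (3).

An exponential program for $\lambda$ corresponds to steady heating if $\ln p(T)$ is linear in $T$, and the bond lifetime is constant, over the range of interest. By (1) and (3), the melting temperature is then fixed by $N_sp(T_m)\simeq\ln(1/\epsilon)$, in place of the percolation criterion $N_sp(T_c)\simeq1$. Since $p$ decreases with $T$, melting occurs below $T_c$. It still moves to higher temperature for larger particles, as observed [2]. The static mean-field curve $\theta=1-e^{-\lambda\theta}$ has a fixed width in $\ln\lambda$, whereas the width found here tends to zero. Bond turnover is thus a further source of sharpness, in addition to the multiple links of Ref. [3].

These conclusions have limits. We have proved Eqs. (2) and (3) only for the mean-field tree, and have not computed the amplitude in Eq. (2). The critical behavior on the simple cubic lattice remains open. We have also assumed that fragments never return, which requires a dilute suspension. Finally, we have not recalculated the extinction spectrum. Our results concern the aggregated fraction, which is an input to such a calculation.

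In summary, we have analyzed the melting of a DNA-linked aggregate with reversible bonds and loss of fragments, in the mean-field limit. The transition stays continuous, but for every positive rate of re-formation its critical law differs from that of bond percolation by the factor $\{\ln[1/(t_c-t)]\}^{-1/2}$. Under slow heating the transition approaches a step whose position is set by the heating rate. Measurements of the melting temperature over a wide range of heating rates, in very dilute samples, could distinguish this mechanism from static percolation.

---

[1] C. A. Mirkin, R. L. Letsinger, R. C. Mucic, and J. J. Storhoff, Nature **382**, 607 (1996); R. Elghanian *et al.*, Science **277**, 1078 (1997).

[2] C.-H. Kiang, Physica A **321**, 164 (2003); Y. Sun, N. C. Harris, and C.-H. Kiang, Physica A **354**, 1 (2005).

[3] S. Y. Park and D. Stroud, Phys. Rev. B **67**, 212202 (2003); arXiv:cond-mat/0305230.

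[4] S. Y. Park and D. Stroud, Phys. Rev. B **68**, 224201 (2003).

[5] D. B. Lukatsky and D. Frenkel, Phys. Rev. Lett. **92**, 068302 (2004); N. A. Licata and A. V. Tkachenko, arXiv:cond-mat/0606399.

[6] P. Varilly, S. Angioletti-Uberti, B. M. Mognetti, and D. Frenkel, J. Chem. Phys. **137**, 094108 (2012); F. Cui *et al.*, Nat. Commun. **13**, 2304 (2022).

[7] O. Häggström, Y. Peres, and J. E. Steif, Ann. Inst. H. Poincaré Probab. Statist. **33**, 497 (1997); J. E. Steif, arXiv:0901.4760.

[8] X.-W. Liu, Y. Deng, and J. L. Jacobsen, "Recursive percolation," arXiv:1410.3603; M. Li *et al.*, "History-dependent percolation on multiplex networks," arXiv:2002.08079; M. Hu *et al.*, "History-dependent percolation in two dimensions," arXiv:2005.12035; V. M. Hughes and D. A. Huse, "Active lattice percolation," arXiv:2610.04807.

[9] D. J. Aldous, Math. Proc. Camb. Phil. Soc. **128**, 465 (2000); B. Ráth and B. Tóth, Electron. J. Probab. **14**, 1290 (2009).

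[10] Let $A^0_t$ be the whole tree. Let $A^{j+1}_t$ consist of the sites that lie in a cluster of $A^j_s$ with more than $j$ sites, for every $s\le t$. These sets decrease with $j$ and contain every admissible family, and their intersection is admissible by König's lemma. It therefore equals $A_t$, which is thus measurable and depends only on the history up to time $t$. The same construction applies with pinned sites.

[11] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4. The formula states that the expected sum over ordered $k$-tuples of distinct points of a Poisson process equals the integral, against the intensity in each variable, of the expectation with those points added.

[12] R. Lyons, Ann. Probab. **18**, 931 (1990).

[13] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).
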